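\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\{\!\!\{#1\}\!\!\}}
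\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\ipr}[2]{\langle #1,#2\rangle_\rho}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{Explicit interior--exterior coupling of Maxwell's equations\\ with arbitrary order in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maxwell's equations on the whole space are reduced to a bounded, possibly non-convex polyhedral domain by time-dependent boundary integral equations. We show that any explicit Runge--Kutta method of order $p\ge2$ that is stable on a segment of the imaginary axis can be used in the interior, with its own CFL condition and with its full order. The only implicit unknowns are the boundary densities, which are discretized by boundary elements and by a convolution quadrature adapted to the explicit method. No stabilization parameter is needed, and the energy never exceeds its initial value. After a local post-processing in time, and under the strict form of the CFL condition, the fields and the densities converge with order $O(h^k+\dt^p)$ for elements of degree $k$. The material coefficients in the interior need only be bounded and uniformly positive definite. Stability rests on a B\'ezout identity, which turns the explicit method into a discontinuous Galerkin time step with a contractive flux.

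\medskip\noindent
\textbf{Keywords} transparent boundary conditions $\cdot$ Calder\'on operator $\cdot$ discontinuous Galerkin $\cdot$ explicit Runge--Kutta methods $\cdot$ convolution quadrature $\cdot$ post-processing

\smallskip\noindent
\textbf{Mathematics Subject Classification} 35Q61 $\cdot$ 65M60 $\cdot$ 65M38 $\cdot$ 65M12 $\cdot$ 65R20
\end{abstract}

\section{Introduction}

We consider electromagnetic waves in $\R^3$ whose initial values, sources and material inhomogeneities are confined to a bounded set $\Om$. Time-dependent boundary integral equations give exact transparent boundary conditions on $\Ga=\pa\Om$, whether or not $\Om$ is convex or connected. Their time discretization is implicit, whereas in $\Om$ one would like to use an explicit method. The difficulty is to combine the two without losing stability or accuracy.

For the acoustic wave equation, stable couplings with the leapfrog scheme were given by Abboud, Joly, Rodr\'iguez and Terrasse \cite{AJRT} and by Banjai, Lubich and Sayas \cite{BLS}. Kov\'acs and Lubich \cite{KL,NKL} treated Maxwell's equations. They combined linear discontinuous Galerkin (dG) elements and the leapfrog scheme with boundary elements and BDF2 convolution quadrature (CQ), and proved an error bound $O(h+\dt^2)$ for smooth solutions. Their scheme contains a stabilization term, and their CFL bound is half that of the uncoupled leapfrog scheme. Banjai \cite{Banjai} later gave a scheme without such a term for the acoustic equation in second-order form, again of order two in time. The methods in \cite{HS,BFK,NBL,DG} are implicit in the interior, or use boundary integral equations there as well. Banjai and Lubich \cite{BL} proved that Runge--Kutta CQ of arbitrary order preserves coercivity, and named the coupling with an explicit interior method as a motivation. We know of no such coupling with proven stability and an order higher than two. A related obstacle for locally implicit methods is discussed in \cite{HKS}.

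The objective of this paper is to remove the restriction on the order, without any price in the CFL condition. Let $r_0$ be the stability polynomial of an explicit Runge--Kutta method of order $p\ge2$, and let $A$ be the skew-adjoint matrix of the interior space discretization. We construct a coupled scheme that coincides with $u\mapsto r_0(\dt A)u$ away from the boundary and the sources, and has the following properties.
\begin{itemize}
\item If $|r_0(\iu\omega)|\le1$ for $|\omega|\le\dt\|A\|$, then without sources the energy is bounded by the initial energy for all times (Theorem~\ref{thm:stab}). This is the CFL condition of the uncoupled method.
\item If the inequality is strict for $\omega\ne0$, then post-processed fields and boundary densities have an error $O(\dt^p)$ plus a best-approximation error in $H(\curl,\Om)$ (Theorem~\ref{thm:err}). For N\'ed\'elec spaces of degree $k$ this gives $O(h^\sigma+\dt^p)$, where $\sigma\in(0,k]$ is the spatial regularity of the solution (Corollary~\ref{cor}).
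\end{itemize}
For example, the classical Runge--Kutta method gives order four for $\dt\|A\|\le\omega_0<2\sqrt2$. Depending on $r_0$, one boundary step comprises a fixed number $S$ of interior steps; $S=1$ suffices for methods of odd order and $S=2$ for the classical method. The full order is proved for the post-processed values, and it requires that a Taylor polynomial in time be subtracted from solutions that do not start from rest. Without these two measures we prove the order $\lfloor p/2\rfloor+\frac12$.

Several ingredients are taken from earlier work. The symmetrized space discretization is that of \cite{AJRT,BLS,KL}. The interpretation of a boundary element method through a field on both sides of $\Ga$ is due to Laliena and Sayas \cite{LS}; see \cite{HQSS} for its semigroup form. Runge--Kutta CQ goes back to \cite{LO,BLM}, and its formulation by dG time stepping is used in \cite{Rieder}. The continued fraction in Lemma~\ref{lem:weights} comes from the $W$-transformation of Hairer and Wanner \cite[Section~IV.5]{HW}, and reweighted Legendre modes are familiar from filtered dG methods in space \cite{AJ}. Energy laws for uncoupled Runge--Kutta methods are studied in \cite{SS,SWW}. The post-processing is a one-sided version in time of the convolution filters of \cite{BS,CLSS}. What we add is the explicit step of Section~\ref{sec:step}, which satisfies an energy identity for arbitrary forcing, and the analysis of the coupling built on it.

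Section~\ref{sec:recap} recalls the Calder\'on operator. Section~\ref{sec:step} contains the key algebraic lemma. The numerical method is described in Section~\ref{sec:discr}. Its stability is shown in Section~\ref{sec:stab}, and its error is estimated in Section~\ref{sec:err}.

\section{Recap: Maxwell's equations and the Calder\'on operator}
\label{sec:recap}

\subsection{Preliminaries and notation}

Let $\Om\subset\R^3$ be a finite union of bounded Lipschitz polyhedra with disjoint closures. We write $\Ga$ for its boundary, $\nu$ for the outer normal, and $\Om^+=\R^3\setminus\overline\Om$. The permittivity $\varepsilon$ and the permeability $\mu$ are bounded, measurable, symmetric and uniformly positive definite matrix fields. In $\Om^+$ they are constant scalars, which we scale to one. With
\[
u=(E,H),\qquad \cM=\operatorname{diag}(\varepsilon,\mu),\qquad \cC u=(\curl H,-\curl E),
\]
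Maxwell's equations read
\begin{equation}\label{maxwell}
\cM\,\pa_tu=\cC u+f\qquad\text{in }\R^3 .
\end{equation}
The source $f(t)\in L^2(\R^3)^6$ and the initial value $u(0)$ vanish in $\Om^+$. For an open set $O$ we put $\HH(O)=H(\curl,O)^2$. The operator $\cC$ with domain $\HH(\R^3)$ is skew-adjoint on $L^2(\R^3)^6$.

We use the following facts from \cite{BCS,BH}. The tangential trace $v\mapsto v|_\Ga\times\nu$ maps $H(\curl,\Om)$ and $H(\curl,\Om^+)$ continuously onto the same Hilbert space $\cH_\Ga=H^{-1/2}_\times(\operatorname{div}_\Ga,\Ga)$. The pairing $[\varphi,\psi]_\Ga=\int_\Ga(\varphi\times\nu)\cdot\psi\dd\sigma$ extends to a continuous anti-symmetric form on $\cH_\Ga$, for which Green's formula holds. We let $\gamma=\gamma^-$ and $\gamma^+$ denote the interior and exterior tangential traces of pairs of fields, with values in $\cH=\cH_\Ga\times\cH_\Ga$, and we introduce the \emph{symmetric} form
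\[
b(\lambda,\eta)=[\lambda_1,\eta_2]_\Ga+[\eta_1,\lambda_2]_\Ga .
\]
Green's formula then becomes $(\cC u,v)_\Om+(u,\cC v)_\Om=b(\gamma u,\gamma v)$, with the opposite sign in $\Om^+$. With the jump $\jp{w}=\gamma^-w-\gamma^+w$ and the average $\av{w}=\half(\gamma^-w+\gamma^+w)$, this gives for real fields
\begin{equation}\label{green}
(\cC w,w)_{\R^3\setminus\Ga}=b(\jp{w},\av{w}),\qquad w\in\HH(\R^3\setminus\Ga).
\end{equation}
By the surjectivity of $\gamma^+$ there is a bounded extension operator $\operatorname{Ext}:\HH(\Om)\to\HH(\R^3)$.

\subsection{The Calder\'on operator}

For $\re s\ne0$ and $\lambda\in\cH$, let $w=\cW(s)\lambda\in\HH(\R^3\setminus\Ga)$ be the solution of
\begin{equation}\label{transm}
sw=\cC w\quad\text{in }\R^3\setminus\Ga,\qquad \jp{w}=-\lambda .
\end{equation}
It is obtained by lifting the jump and applying the resolvent of $\cC$ on $\R^3$. Hence it is unique and depends analytically on $s$. We define
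\[
\cB(s)\lambda=-\av{\cW(s)\lambda}.
\]
In terms of the Calder\'on operator $B(s)$ of \cite{KL}, with the sign corrected in \cite{NKL}, this is $\cB(s)\lambda=-B(s)(\lambda_2,-\lambda_1)$. So $\cB(s)$ is assembled from the usual single and double layer operators, although our proofs only use \eqref{transm}.

The solution of \eqref{maxwell} in $\Om^+$, extended by zero to $\Om$, has jump $-\lambda$ and average $\half\lambda$, where $\lambda=\gamma u$. The transparent boundary condition is therefore $\cB(\pa_t)\lambda+\half\gamma u=0$.

\section{An explicit time step with an energy identity}
\label{sec:step}

Let $r_0$ be a real polynomial with $r_0(z)=e^z+O(z^{p+1})$, where $p\ge2$. We define integers $m$, $m'$ and $q$ by
\[
m=\lfloor p/2\rfloor,\qquad m'=p-m,\qquad 1-|r_0(\iu\omega)|^2=c\,\omega^{2q+2}+O(\omega^{2q+4}),\quad c\ne0 .
\]
Then $q\ge m\ge1$. Usually $q=m$, but methods with $q>m$ are also of interest \cite{LB}. For an integer $S\ge1$ to be chosen below, we put
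\[
r(z)=r_0(z/S)^S .
\]
The polynomial $r$ has the same $p$ and $q$ as $r_0$.

\subsection{A weighted Galerkin step}

Let $\PP_q$ be the space of polynomials of degree at most $q$ in $\theta\in[0,1]$. We write $V=\sum_jV_jL_j$ with the orthonormal Legendre polynomials $L_j$. Given positive weights $\rho_0=1,\rho_1,\dots,\rho_q$, we define an inner product, an operator $D$ on $\PP_q$, and polynomials $\chi_0,\chi_1\in\PP_q$ by
\[
\ipr{U}{V}=\sum_{j=0}^q\rho_jU_jV_j,\qquad \ipr{DU}{V}=\int_0^1U'V\dd\theta,\qquad \ipr{\chi_i}{V}=V(i)
\]
for all $V\in\PP_q$. The operator $D$ lowers the degree by exactly one, and $\chi_0,\chi_1$ have degree $q$. In particular, $V\in\PP_q$ is determined by the values $(D^jV)(0)$, $0\le j\le q$, which can be prescribed freely. We use the same notation for polynomials with coefficients in a Hilbert space, and write $\|V\|=\max_\theta\|V(\theta)\|$ for them.

For the equation $y'=Zy+G$ on $[0,1]$ we consider the following relation between a starting value $y$, a polynomial $Y$ of degree at most $q$, and a new value $y^+$:
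\begin{equation}\label{step}
DY+J_0\chi_0+J_1\chi_1=ZY+G,\qquad J_0=Y(0)-y,\qquad J_1=y^+-Y(1).
\end{equation}
Here $G$ also has degree at most $q$. One more condition is needed to determine the step. With $\rho_j\equiv1$, the condition $J_1=0$ gives the dG time step, which for linear problems corresponds to the Radau IIA method.

\begin{lemma}\label{lem:energy}
If $Z$ is skew-adjoint, then \eqref{step} implies
\begin{equation}\label{energy}
\|y^+\|^2-\|y\|^2+\|J_0\|^2-\|J_1\|^2=2\re\ipr{G}{Y}.
\end{equation}
Moreover, $\|Y\|\le C\,(\|Y(0)\|+\|DY-ZY\|)$ for all $Y$ with coefficients in the domain of $Z$, where $C$ is independent of $Z$.
\end{lemma}

\begin{proof}
We test \eqref{step} with $Y$ and use $\re\ipr{ZY}{Y}=0$ together with
\begin{align*}
2\re\ipr{DY}{Y}&=\|Y(1)\|^2-\|Y(0)\|^2,\\
2\re(J_0,Y(0))&=\|Y(0)\|^2-\|y\|^2+\|J_0\|^2,\\
2\re(J_1,Y(1))&=\|y^+\|^2-\|Y(1)\|^2-\|J_1\|^2 .
\end{align*}
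By the spectral theorem it suffices to prove the second assertion for numbers $Z=z$. The map $Y\mapsto(Y(0),DY-zY)$ is injective for every $z\in\mathbb C$, since $D$ is nilpotent and its kernel consists of the constants. The bound is uniform for $|z|\le2\|D\|$ by compactness, and for larger $|z|$ by the triangle inequality.
\end{proof}

We define the polynomials
\begin{gather*}
Q_0(z)=\sum_{j=0}^qz^{q-j}(D^j\chi_0)(0)-z^{q+1},\qquad Q_1(z)=\sum_{j=0}^qz^{q-j}(D^j\chi_1)(0),\\
P_0(z)=(-1)^qQ_1(-z),\qquad P_1(z)=(-1)^qQ_0(-z),
\end{gather*}
and note that $Q_0(0)\ne0$.

\begin{lemma}\label{lem:elim}
Let $Z$ be a number or a matrix, and let $y,G,J_0,J_1$ be given. There exist $Y$ and $y^+$ satisfying \eqref{step} if and only if
\begin{equation}\label{ell}
\ell:=Z^{q+1}y+\sum_{j=0}^qZ^{q-j}(D^jG)(0)=Q_0(Z)J_0+Q_1(Z)J_1 .
\end{equation}
They are then given, with $\widetilde G=G-J_0\chi_0-J_1\chi_1$, by
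\begin{equation}\label{rec}
\begin{aligned}
Y(0)&=y+J_0,\qquad (D^{j+1}Y)(0)=Z(D^jY)(0)+(D^j\widetilde G)(0)\quad(0\le j<q),\\
y^+&=Y(1)+J_1 .
\end{aligned}
\end{equation}
If $G=0$, then $Z^{q+1}y^+=P_0(Z)J_0+P_1(Z)J_1$. Finally,
\begin{equation}\label{det}
Q_1(z)P_0(z)-Q_0(z)P_1(z)=z^{2q+2}.
\end{equation}
\end{lemma}

\begin{proof}
The equation $(D-Z)Y=\widetilde G$ holds if and only if it holds at $\theta=0$ after applying $D^j$, for $0\le j\le q$. The conditions with $j<q$ are those in \eqref{rec}. Given these, and since $D^{q+1}=0$, the last one is equivalent to the validity at $\theta=0$ of
\[
-Z^{q+1}Y=\sum_{j=0}^qZ^{q-j}D^j(D-Z)Y=\sum_{j=0}^qZ^{q-j}D^j\widetilde G .
\]
This is \eqref{ell}. Evaluating the same identity at $\theta=1$ gives the formula for $Z^{q+1}y^+$, because the reflection $\theta\mapsto1-\theta$ exchanges $\chi_0$ and $\chi_1$ and changes the sign of $D$.

Now take $Z=z=\iu\omega\ne0$, $G=0$, $J_0=1$ and $J_1=0$, so that $y=Q_0(z)/z^{q+1}$ and $y^+=P_0(z)/z^{q+1}$. Then \eqref{energy} gives
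\[
Q_0(z)Q_0(-z)-Q_1(z)Q_1(-z)=\omega^{2q+2}=(-1)^{q+1}z^{2q+2},
\]
which is \eqref{det}.
\end{proof}

\subsection{Choice of the weights}

The implicit method defined by $J_1=0$ has the stability function $R=P_0/Q_0$. We choose the weights so that $R$ reproduces the leading error terms of $r$.

\begin{lemma}\label{lem:weights}
For all sufficiently large $S$ there are positive weights such that
\begin{equation}\label{match}
\rho_j=1\quad\text{for }j<m',\qquad R(z)=r(z)+O(z^{2q+2}).
\end{equation}
If $p$ is odd and $q=m$, this holds with $S=1$ and $\rho_j\equiv1$.
\end{lemma}

\begin{proof}
Let $\xi_j=1/(2\sqrt{4j^2-1})$. We recall from \cite[Section~IV.5]{HW} that $\theta-\half=\xi_1L_1$ and $\int_0^\theta L_j=\xi_{j+1}L_{j+1}-\xi_jL_{j-1}$ for $j\ge1$. The latter polynomials vanish at both endpoints.

Consider \eqref{step} with a small number $Z=z\ne0$ and with $G=0$, $J_1=0$, $y=1$, so that $y^+=R(z)$. Testing with $1$, with $\theta-\half$, and with $\int_0^\theta L_j$ gives
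\begin{gather*}
R-1=zY_0,\qquad \half(R+1)=Y_0+z\xi_1\rho_1Y_1,\\
Y_j+z\xi_{j+1}\rho_{j+1}Y_{j+1}=z\xi_j\rho_{j-1}Y_{j-1}\qquad(1\le j<q).
\end{gather*}
We also test with $c_qL_q-\xi_qL_{q-1}$, where $c_q$ is such that this polynomial vanishes at $0$. It differs from $\int_0^\theta L_q$ by a polynomial orthogonal to $Y'$, and so
\[
(1+c_q\rho_qz)Y_q=z\xi_q\rho_{q-1}Y_{q-1}.
\]
Put $a_j=\xi_j^2\rho_{j-1}\rho_j$, $s_j=z\xi_j\rho_jY_j/Y_{j-1}$ for $1\le j\le q$, and $s_{q+1}=c_q\rho_qz$. The above equations say that $s_j=a_jz^2/(1+s_{j+1})$ and $2(R-1)/(R+1)=z/(1+s_1)$. Hence
\[
2\,\frac{R-1}{R+1}=\phi_a(z)+O(z^{2q+2}),\qquad
\phi_a(z)=\cfrac{z}{1+\cfrac{a_1z^2}{1+\cfrac{a_2z^2}{\ddots\;+a_qz^2}}}\;.
\]
The function $\phi_a$ is odd. Its coefficient of $z^{2j+1}$ is $(-1)^ja_1\cdots a_j$ plus a polynomial in $a_1,\dots,a_{j-1}$.

The function $\psi=2(r-1)/(r+1)$ is odd up to $O(z^{2q+2})$, because $r(z)r(-z)=1+O(z^{2q+2})$. We can therefore achieve $\phi_a=\psi+O(z^{2q+2})$ by solving successively for $a_1,\dots,a_q$, as long as these numbers are nonzero. Each $a_j$ depends continuously on the Taylor coefficients of $r$ up to degree $2j+1$. For $e^z$ in place of $r$ we have $\psi=2\tanh(z/2)$, and Lambert's continued fraction gives $a_j=\xi_j^2$.

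As $S\to\infty$, the Taylor coefficients of $r$ tend to those of $e^z$. So all $a_j$ are positive for large $S$. For every $S$ we have $a_j=\xi_j^2$ when $2j+1\le p$, that is, when $j<m'$. The weights $\rho_j=a_j/(\xi_j^2\rho_{j-1})$ then satisfy \eqref{match}. If $p$ is odd and $q=m$, then $j<m'$ for all $j\le q$.
\end{proof}

From now on, $S$ and $\rho$ are fixed such that \eqref{match} holds. We note that $DV=V'$ for $V\in\PP_m$.

\subsection{A B\'ezout identity}

The next result is the key lemma of the paper.

\begin{lemma}\label{lem:key}
The functions
\[
\alpha=\frac{Q_1r-P_1}{z^{2q+2}},\qquad \beta=\frac{P_0-Q_0r}{z^{2q+2}}
\]
are polynomials, and for real $\omega$,
\begin{equation}\label{bezout}
Q_0\alpha+Q_1\beta=1,\qquad P_0\alpha+P_1\beta=r,\qquad
|\alpha(\iu\omega)|^2-|\beta(\iu\omega)|^2=\frac{1-|r(\iu\omega)|^2}{\omega^{2q+2}} .
\end{equation}
The choice
\begin{equation}\label{jumps}
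J_0=\alpha(Z)\ell,\qquad J_1=\beta(Z)\ell
\end{equation}
together with \eqref{rec} defines a solution of \eqref{step} that depends polynomially on $Z$. For $G=0$ it gives $y^+=r(Z)y$.
\end{lemma}

\begin{proof}
The first two identities follow from \eqref{det}. By \eqref{match}, $\beta$ is a polynomial. The only possible pole of $\alpha$ is at $0$, and $\alpha=(1-Q_1\beta)/Q_0$ is regular there.

By the first identity, \eqref{jumps} satisfies \eqref{ell}. For $G=0$ we have $\ell=Z^{q+1}y$, and Lemma~\ref{lem:elim} with the second identity gives $Z^{q+1}y^+=r(Z)Z^{q+1}y$. This is an identity between polynomials in $Z$, so $Z^{q+1}$ can be cancelled. The third identity is now \eqref{energy} for $Z=\iu\omega$, $G=0$ and $y=1$.
\end{proof}

\begin{example}
For $r_0=1+z+z^2/2+z^3/6$ we have $q=1$, $S=1$ and $D=\mathrm d/\mathrm d\theta$. Here
\[
\chi_0=4-6\theta,\quad \chi_1=6\theta-2,\quad Q_0=-z^2+4z-6,\quad Q_1=6-2z,\quad \alpha=-\tfrac13,\quad \beta=\tfrac16(z-1),
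\]
so that $|\alpha(\iu\omega)|^2-|\beta(\iu\omega)|^2=(3-\omega^2)/36$.

The Taylor polynomials $r_0$ of $e^z$ of degree $p\equiv3$ or $0\pmod 4$ are stable on a segment of the imaginary axis and have $q=m$. In the first case $S=1$. In the second case, comparing the coefficients of $z^{p+1}$ in the proof of Lemma~\ref{lem:weights} gives $\rho_m=1-\binom pm S^{-p}$, so that $S=2$ suffices. For the classical Runge--Kutta method we obtain $\rho=(1,1,\frac58)$.
\end{example}

\section{Discretization}
\label{sec:discr}

\subsection{Space discretization: dG and BEM}

Let $X_h$ be a finite-dimensional space of piecewise polynomial vector fields on a tetrahedral mesh of $\Om$, and let $X_h^c$ be a subspace of $X_h\cap H(\curl,\Om)$. We put
\[
V_h=X_h\times X_h,\qquad V_h^c=X_h^c\times X_h^c,\qquad \Psi_h=\gamma V_h^c\subset\cH .
\]
The spaces of \cite{KL} are obtained from discontinuous and continuous piecewise linear fields. Our main example is the N\'ed\'elec space $X_h^c$ of the first kind and degree $k\ge1$, with $X_h$ its broken version. Then $\Psi_h$ consists of pairs of Raviart--Thomas boundary elements.

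The discrete curl with centered fluxes is given by
\[
(\curl_hv,w)=\sum_T(\curl v,w)_T-\sum_F\int_F\bigl(\nu_F\times(v^--v^+)\bigr)\cdot\half(w^-+w^+)\dd\sigma .
\]
The sums run over the elements and the interior faces, and $\nu_F$ points from the side $-$ to the side $+$. Let $c_h(u,v)$ be the form $(\cC u,v)_\Om$ with $\curl$ replaced by $\curl_h$. Integration by parts on the elements shows that $c_h(u,v)+c_h(v,u)=b(\gamma u,\gamma v)$ on $V_h$, where $b$ is evaluated as a surface integral. On $V_h^c$ this value of $b$ agrees with the duality on $\cH$.

We equip $V_h$ with the inner product $(u,v)_\cM=(\cM u,v)_\Om$ and define $A:V_h\to V_h$, $C_\Ga:\Psi_h\to V_h$ and $f_h(t)\in V_h$ by
\[
(Au,v)_\cM=\half\bigl(c_h(u,v)-c_h(v,u)\bigr),\quad (C_\Ga\lambda,v)_\cM=\half b(\lambda,\gamma v),\quad (f_h,v)_\cM=(f,v)_\Om
\]
for all $v\in V_h$. The operator $A$ is skew-adjoint. Since conforming fields have no tangential jumps,
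\begin{equation}\label{conform}
(Au+C_\Ga\gamma u,v)_\cM=(\cC u,v)_\Om\qquad\text{for }u\in V_h^c,\ v\in V_h .
\end{equation}
As in \cite{KL}, the semidiscrete problem is
\[
\dot u_h=Au_h+C_\Ga\lambda_h+f_h,\qquad b(\eta,\cB(\pa_t)\lambda_h)+(C_\Ga\eta,u_h)_\cM=0\quad\text{for all }\eta\in\Psi_h .
\]

\subsection{Convolution quadrature}

Let $\dt$ be the step size of the explicit method. The coupled scheme advances with steps $\tau=S\dt\le1$, and $t_n=n\tau$. For $|\zeta|<1$ we define the differentiation symbol on $\PP_q$ by
\[
\Delta(\zeta)V=DV+\bigl(V(0)-\zeta V(1)\bigr)\chi_0 .
\]
Its eigenvalues have positive real part. Indeed,
\[
2\re\ipr{\Delta(\zeta)V}{\overline V}\ge(1-|\zeta|)\bigl(|V(0)|^2+|V(1)|^2\bigr).
\]
An eigenvector for an eigenvalue $z$ with $\re z\le0$ would thus satisfy $V(0)=V(1)=0$ and $DV=zV$, which forces $V=0$. The holomorphic functional calculus therefore defines the weights $\cB_n$ and $\cW_n$ in
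\[
\cB\Bigl(\frac{\Delta(\zeta)}\tau\Bigr)=\sum_{n\ge0}\cB_n\zeta^n,\qquad
\cW\Bigl(\frac{\Delta(\zeta)}\tau\Bigr)=\sum_{n\ge0}\cW_n\zeta^n .
\]
They act on polynomials of degree at most $q$ with coefficients in $\cH$. Only the $\cB_n$ enter the computation. For $\rho_j\equiv1$ they are the Radau IIA weights, up to a change of basis.

\subsection{Time discretization}

For a function $g$ of time we write $g^n(\theta)=g(t_n+\theta\tau)$, and we let $\pi_m$ be the $L^2(0,1)$-orthogonal projection onto $\PP_m$. The starting value $u_h^0$ is the $(\cdot,\cdot)_\cM$-orthogonal projection of $u(0)$ onto $V_h$. In the $n$th step we compute $u_h^{n+1}\in V_h$ and polynomials $U^n$, $\Lambda^n$ of degree at most $q$ with coefficients in $V_h$ and $\Psi_h$, respectively. In the interior, $(Y,y^+)=(U^n,u_h^{n+1})$ is the explicit step \eqref{jumps}, \eqref{rec} with
\begin{equation}\label{scheme-a}
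Z=\tau A,\qquad y=u_h^n,\qquad G=\tau\,(C_\Ga\Lambda^n+\pi_mf_h^n).
\end{equation}
On the boundary we require, for all $\eta\in\Psi_h$ and $\theta\in[0,1]$,
\begin{equation}\label{scheme-b}
b\Bigl(\eta,\sum_{i=0}^n(\cB_{n-i}\Lambda^i)(\theta)\Bigr)+\bigl(C_\Ga\eta,U^n(\theta)\bigr)_\cM=0 .
\end{equation}

Inserting the explicit formula for $U^n$ into \eqref{scheme-b} leaves a square linear system for $\Lambda^n$ alone. Its matrix is independent of $n$. It is the Galerkin matrix of $\cB_0$ plus blocks of the form $\tau\,C_\Ga^*P(\tau A)C_\Ga$ with fixed polynomials $P$. For broken spaces $X_h$ the mass matrix is block diagonal, so these blocks are sparse and involve only a fixed number of element layers along $\Ga$. Outside a fixed number of layers around $\Ga$ and the support of $f$, the update is $u_h^{n+1}=r_0(\dt A)^Su_h^n$.

\subsection{Post-processing}

We define a kernel $K$ of bounded variation, vanishing outside $[0,p)$, by
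\[
K(i+\vartheta)=\prod_{\substack{0\le j\le p-1\\ j\ne i}}\frac{j+\vartheta}{j-i}\qquad(i=0,\dots,p-1,\ \ 0\le\vartheta<1).
\]
These are the weights of Lagrange extrapolation from the points $-(i+\vartheta)$ to $0$. Hence
\begin{equation}\label{reprod}
\sum_{n\in\mathbb Z}K(\xi-n)P(n)=P(\xi)\qquad\text{for }\xi\in\R\text{ and }\deg P\le p-1 .
\end{equation}
For the same reason, the filter $(\cK g)(t)=\int K(\xi)g(t-\xi\tau)\dd\xi$ reproduces polynomials of degree at most $p-1$. Let $U$ and $\Lambda$ be the functions of time with the pieces $U^n$ and $\Lambda^n$, extended by zero to $t<0$. The post-processed values are
\begin{equation}\label{post}
\widetilde u_h^{\,n}=(\cK U)(t_n),\qquad \widetilde\lambda_h^{\,n}=(\cK\Lambda)(t_n).
\end{equation}
They are fixed linear combinations of the Legendre coefficients from the last $p$ steps, and they are needed only at output times.

\section{Stability results}
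\label{sec:stab}

We use the CFL condition
\begin{equation}\label{cfl}
\dt\,\|A\|\le\omega_0,\qquad\text{where }\omega_0>0\text{ and }|r_0(\iu\omega)|\le1\text{ for }|\omega|\le\omega_0 .
\end{equation}
We call it \emph{strict} if $|r_0(\iu\omega)|<1$ for $0<|\omega|\le\omega_0$. Since $1-|r_0(\iu\omega)|^2$ is a nonzero polynomial, every method that is stable on a segment around the origin admits a strict CFL condition.

Under \eqref{cfl}, Lemma~\ref{lem:key} gives $|\beta|\le|\alpha|$ on the segment $\iu[-S\omega_0,S\omega_0]$. By the first identity in \eqref{bezout}, $\alpha$ has no zeros there. Therefore
\begin{equation}\label{kappa}
\kappa=\beta(\tau A)\,\alpha(\tau A)^{-1}\qquad\text{satisfies}\qquad\|\kappa\|\le1 .
\end{equation}
In the strict case the right-hand side of the third identity in \eqref{bezout} is continuous and positive on the whole segment. Then $\|\kappa\|\le\kappa_0<1$, where $\kappa_0$ depends only on $r_0$, $S$ and $\omega_0$.

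The explicit interior step is equivalent to \eqref{step} with the flux condition $J_1=\kappa J_0$. Indeed, under this condition \eqref{ell} reads $\ell=\alpha(\tau A)^{-1}J_0$, which gives \eqref{jumps}.

\subsection{The coupled problem as an evolution equation}

Let $\cX=V_h\times L^2(\R^3)^6$, with the norm $\|(v,w)\|^2=\|v\|_\cM^2+\|w\|_{L^2}^2$. The domain $\mathcal D(\cA)$ consists of the pairs $(v,w)$ with $w\in\HH(\R^3\setminus\Ga)$ such that
\begin{equation}\label{domain}
\lambda:=-\jp{w}\in\Psi_h,\qquad b(\eta,\av{w})=(C_\Ga\eta,v)_\cM\quad\text{for all }\eta\in\Psi_h .
\end{equation}
On it we define $\cA(v,w)=(Av+C_\Ga\lambda,\ \cC w)$, where $\cC$ is taken on $\R^3\setminus\Ga$. With the graph norm $\|y\|_\cA=\|y\|+\|\cA y\|$, the continuity of the traces gives
\begin{equation}\label{trace}
\|\lambda\|_\cH\le C\,\|(v,w)\|_\cA .
\end{equation}
Here and below, $C$ depends only on $\Om$, the bounds of $\cM$ and $\cM^{-1}$, and on $r_0$, $p$, $S$ and $\omega_0$.

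\begin{lemma}\label{lem:skew}
The operator $\cA$ is skew-adjoint.
\end{lemma}

\begin{proof}
By \eqref{green} and \eqref{domain}, $(\cA y,y)=(C_\Ga\lambda,v)_\cM-b(\lambda,\av{w})=0$ for $y=(v,w)\in\mathcal D(\cA)$. It remains to solve $(s-\cA)y=(g_1,g_2)$ for $s=\pm1$. With the resolvent of $\cC$ on $\R^3$ we set
\[
v=(s-A)^{-1}(g_1+C_\Ga\lambda),\qquad w=(s-\cC)^{-1}g_2+\cW(s)\lambda .
\]
Then \eqref{domain} is a square linear system for $\lambda\in\Psi_h$. A solution of the homogeneous system gives $\cA y=sy$, hence $y=0$ and $\lambda=0$.
\end{proof}

We extend $\kappa$ to $\cX$ by $\kappa(v,w)=(\kappa v,0)$ and consider the recursion
\begin{equation}\label{abstract}
\begin{gathered}
DY^n+J_0^n\chi_0+J_1^n\chi_1=\tau(\cA Y^n+G^n),\\
J_0^n=Y^n(0)-y^n,\qquad J_1^n=y^{n+1}-Y^n(1)=\kappa J_0^n+\delta^n .
\end{gathered}
\end{equation}
Here $Y^n$ and $G^n$ are polynomials of degree at most $q$ with coefficients in $\mathcal D(\cA)$ and $\cX$, respectively, and $\delta^n\in\cX$ is a defect in the flux.

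\begin{lemma}\label{lem:equiv}
Assume \eqref{cfl}. For $\delta^n=0$ and arbitrary $y^0$ and $G^n$, the recursion \eqref{abstract} has a unique solution. The scheme \eqref{scheme-a}--\eqref{scheme-b} also has a unique solution. It is given by the solution $Y^n=(U^n,W^n)$, $y^n=(u_h^n,w^n)$ of \eqref{abstract} with $y^0=(u_h^0,0)$, $G^n=(\pi_mf_h^n,0)$ and $\delta^n=0$, and by $\Lambda^n=-\jp{W^n}$.
\end{lemma}

\begin{proof}
Consider one step with $y^n=0$ and $G^n=0$, and write $Y^n=(U,W)$. By \eqref{energy} and \eqref{kappa}, $y^{n+1}=0$ and the second component of $J_0^n$ vanishes. Thus $W(0)=0$ and $DW=\tau\cC W$. It follows that $(D^jW)(0)=0$ for all $j$, so $W=0$. Then $\Lambda=-\jp{W}=0$, and the explicit formula gives $U=0$. This proves uniqueness.

For general data, the second component of \eqref{abstract} reads
\[
(\Delta(0)-\tau\cC)W=w^n\chi_0+\tau G_2^n\qquad\text{in }\R^3\setminus\Ga .
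\]
It has a solution $W_*$ without jump across $\Ga$, because the eigenvalues of $\Delta(0)$ have positive real part. We put $W=W_*+\cW_0\Lambda$ and define $U$ by the explicit step with $G=\tau(C_\Ga\Lambda+G_1^n)$. Then \eqref{domain} is a square system for $\Lambda$ with the same matrix as in the scheme. By the uniqueness just shown, this matrix is invertible.

Finally, let $(U^n,\Lambda^n)$ solve the scheme, and put $W^n=\sum_{i\le n}\cW_{n-i}\Lambda^i$ and $w^{n+1}=W^n(1)$, $w^0=0$. Applying the functional calculus to \eqref{transm} and comparing powers of $\zeta$ gives
\[
DW^n+(W^n(0)-w^n)\chi_0=\tau\cC W^n,\qquad \jp{W^n}=-\Lambda^n,\qquad \av{W^n}=-\sum_{i\le n}\cB_{n-i}\Lambda^i .
\]
So \eqref{scheme-b} says that $(U^n,W^n)$ takes values in $\mathcal D(\cA)$, and \eqref{abstract} holds.
\end{proof}

\subsection{Energy estimates}

\begin{theorem}\label{thm:stab}
Under the CFL condition \eqref{cfl}, the scheme \eqref{scheme-a}--\eqref{scheme-b} is uniquely solvable. For $f=0$ the energy $\|u_h^n\|_\cM^2+\|w^n\|_{L^2}^2$ is non-increasing, and in particular
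\[
\|u_h^n\|_\cM\le\|u_h^0\|_\cM\qquad\text{for all }n\ge0 .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:skew} and~\ref{lem:equiv}, the identity \eqref{energy} applies with $Z=\tau\cA$ and $G=0$. By \eqref{kappa} we have $\|J_1^n\|\le\|J_0^n\|$.
\end{proof}

For the rest of the paper we assume that the CFL condition is strict.

\begin{lemma}\label{lem:stab}
Every solution of \eqref{abstract} satisfies
\begin{multline*}
\max_{n\le N}\|y^n\|+\max_{n<N}\|Y^n\|+\Bigl(\sum_{n<N}\|J_0^n\|^2+\|J_1^n\|^2\Bigr)^{1/2}\\
\le C\Bigl(\|y^0\|+\tau\sum_{n<N}\|G^n\|+\Bigl(\sum_{n<N}\|\delta^n\|^2\Bigr)^{1/2}\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By convexity, $\|J_1^n\|^2\le\kappa_0\|J_0^n\|^2+(1-\kappa_0)^{-1}\|\delta^n\|^2$. Hence Lemma~\ref{lem:energy} gives
\begin{gather*}
\|y^{n+1}\|^2-\|y^n\|^2+(1-\kappa_0)\|J_0^n\|^2\le C\bigl(\tau\|G^n\|\,\|Y^n\|+\|\delta^n\|^2\bigr),\\
\|Y^n\|\le C\bigl(\|y^n\|+\|J_0^n\|+\|J_1^n\|+\tau\|G^n\|\bigr).
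\end{gather*}
Let $x$ be the left-hand side of the assertion and $x_0$ the bracket on its right-hand side. Summing the first inequality and using the second, we obtain $x^2\le C(x_0^2+x_0x)$.
\end{proof}

\section{Error bounds}
\label{sec:err}

We fix $t=t_N$. By the \emph{discrete solution with source $g$} we mean the solution of \eqref{abstract} with $G^n=\pi_mg^n$ and $\delta^n=0$. We write $Y$ for the function of time with the pieces $Y^n$, and
\[
\|y\|_{l,\cA}=\max_{i\le l}\,\max_{0\le s\le t}\|\pa_t^iy(s)\|_\cA,\qquad
\Theta(t)=\begin{cases}(1+t)(1+\sqrt{\tau t})&\text{if }q=m,\\ (1+t)^2&\text{if }q>m.\end{cases}
\]
The backward difference with step $\tau$ is denoted by $\nabla$, both for sequences and for functions of time.

\subsection{Consistency in time}

The residual of a discrete solution in the $n$th step is the $\cX$-valued measure on $[0,1]$
\begin{equation}\label{residual}
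R^n=\sum_{i=0}^1J_i^n\,(\boldsymbol\delta_i-\chi_i\dd\theta)+\bigl((Y^n)'-DY^n\bigr)\dd\theta+\tau(\pi_mg^n-g^n)\dd\theta ,
\end{equation}
where $\boldsymbol\delta_i$ is the Dirac measure at $i$. We denote its total variation by $|R^n|$. For $V\in\PP_{m'-1}$ the product $\ipr{\cdot}{V}$ is the $L^2$ product, by \eqref{match}. Since also $m'-1\le m$, each term of \eqref{residual} annihilates $V$:
\begin{equation}\label{moments}
\int_{[0,1]}V\dd R^n=0\qquad\text{for }V\in\PP_{m'-1}.
\end{equation}

\begin{lemma}\label{lem:cons}
Let $y\in C^{m+1}([0,t];\mathcal D(\cA))$. The discrete solution with source $g=\pa_ty-\cA y$ and starting value $y(0)$ satisfies
\[
\|y^N-y(t)\|\le C(1+t)\,\tau^{m+1/2}\|y\|_{m+1,\cA},\qquad
\sum_{n<N}|R^n|\le C\,\Theta(t)\,\tau^m\|y\|_{m+1,\cA}.
\]
\end{lemma}

\begin{proof}
We normalize $\|y\|_{m+1,\cA}=1$ and write $y_n(\theta)=y(t_n+\theta\tau)$. Define $\widehat Y^n$ and $\widehat J^n$ by
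\[
D\widehat Y^n+\widehat J^n\chi_0=\pi_my_n',\qquad \widehat Y^n(0)=y(t_n)+\widehat J^n .
\]
The coefficient of degree $q$ determines $\widehat J^n$, and then $\widehat Y^n$ is determined. In particular, $\widehat J^n=0$ if $q>m$. Testing with $1$ gives $\widehat Y^n(1)=y(t_{n+1})$. If $y_n$ is a polynomial of degree at most $m$, then $\widehat Y^n=y_n$ and $\widehat J^n=0$. Taylor's theorem therefore yields
\[
\|\widehat J^n\|+\|\widehat Y^n-\pi_my_n\|+\|\cA(\widehat Y^n-\pi_my_n)\|\le C\tau^{m+1}.
\]
Since $\pi_my_n'=\tau(\cA\pi_my_n+\pi_mg^n)$, the differences $Y^n-\widehat Y^n$ and $y^n-y(t_n)$ solve \eqref{abstract} with zero starting value, jumps $J_0^n-\widehat J^n$ and $J_1^n$, and with
\[
G^n=\cA(\widehat Y^n-\pi_my_n),\qquad \delta^n=\kappa\widehat J^n .
\]
By Lemma~\ref{lem:stab}, the quantities $\|y^N-y(t)\|$, $\max_n\|Y^n-\widehat Y^n\|$ and $(\sum_n\|J_0^n\|^2+\|J_1^n\|^2)^{1/2}$ are bounded by
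\[
C\bigl(t\,\tau^{m+1}+t^{1/2}\tau^{m+1/2}\bigr),
\]
where the second term is absent if $q>m$. This proves the first bound.

By the Cauchy--Schwarz inequality, the jumps contribute at most $Ct(1+\sqrt{\tau t})\,\tau^m$ to $\sum_n|R^n|$. The last term of \eqref{residual} contributes at most $Ct\tau^m$, since $\|\pa_t^mg\|\le C$. The middle term vanishes if $q=m$. If $q>m$, it equals $(\mathrm d/\mathrm d\theta-D)(Y^n-\pi_my_n)$. It is then bounded by $C(1+t)\tau^{m+1}$ and contributes at most $Ct(1+t)\tau^m$.
\end{proof}

\subsection{The effect of the filter}

The filter converts the $m'$ vanishing moments of the residual into $m'$ differences.

\begin{lemma}\label{lem:filter}
Let $R^n$ be measures of finite total variation that satisfy \eqref{moments} and vanish for $n<0$. For $s<t$ put
\[
\varrho(s)=\frac1\tau\sum_n\int_{[0,1]}K(s/\tau-n-\theta)\dd R^n(\theta).
\]
Then
\[
\int_{-\infty}^t\|\varrho(s)\|\dd s\le C\sum_{n<N}|\nabla^{m'}R^n|,\qquad
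\Var_{(-\infty,t)}\varrho\le\frac C\tau\sum_{n<N}|\nabla^{m'+1}R^n| .
\]
\end{lemma}

\begin{proof}
Fix $l<N$. For $s\in[t_{l-1},t_{l+1})$ only the indices in $I=\{l-p-1,\dots,l\}$ contribute. For $i\in\{m',m'+1\}$, let $n\mapsto R_*^n=\sum_jP_j(n)R^j$ be the polynomial of degree less than $i$ that interpolates $R^n$ at $n=l-i+1,\dots,l$, with Lagrange polynomials $P_j$. The discrete Taylor formula gives
\[
|R^n-R_*^n|\le C\sum_{j\in I}|\nabla^iR^j|\qquad(n\in I).
\]
Since $m'\le p-1$, we can apply \eqref{reprod}. It shows that the contribution of $R_*$ to $\varrho(s)$ is
\[
\frac1\tau\sum_j\int_{[0,1]}P_j(s/\tau-\theta)\dd R^j(\theta).
\]
By \eqref{moments}, this vanishes for $i=m'$ and is independent of $s$ for $i=m'+1$. The kernel $K$ has bounded variation, so the contribution of $R-R_*$ has supremum and variation on $[t_{l-1},t_{l+1})$ at most $C\tau^{-1}\sum_{j\in I}|\nabla^iR^j|$. Summation over these overlapping intervals gives both bounds.
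\end{proof}

In the next two lemmas all discrete solutions start from zero and are extended by zero to negative times. The recursion \eqref{abstract} is linear and invariant under shifts of $n$. So if $Y$ is the discrete solution with source $g$, where $g$ vanishes for negative times, then $\nabla^iY$ is the discrete solution with source $\nabla^ig$, and its residuals are $\nabla^iR^n$.

\begin{lemma}\label{lem:super}
Let $y\in C^{p+2}((-\infty,t];\mathcal D(\cA))$ vanish for negative times. The discrete solution with source $g=\pa_ty-\cA y$ satisfies
\[
\|(\cK Y)(t)-y(t)\|_\cA\le C\,\Theta(t)\,\tau^p\,\|y\|_{p+2,\cA}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cons} to $\nabla^iy$ and use $\|\nabla^iy\|_{m+1,\cA}\le\tau^i\|y\|_{m+1+i,\cA}$. This gives
\[
\sum_{n<N}|\nabla^iR^n|\le C\,\Theta(t)\,\tau^{m+i}\|y\|_{p+2,\cA}\qquad(i=m',\,m'+1).
\]
Since $m+m'=p$, Lemma~\ref{lem:filter} bounds both $\int\|\varrho\|$ and $\Var\varrho$ by the right-hand side of the assertion.

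The jump of $Y$ at $t_n$ is $J_0^n+J_1^{n-1}$. By \eqref{abstract}, the distribution $\pa_tY-\cA Y-g$ on $(-\infty,t)$ is therefore the sum of the measures $R^n$, transported to $[t_n,t_{n+1}]$. The function $e=\cK(Y-y)$ is Lipschitz continuous in $\cX$, continuous in $\mathcal D(\cA)$, and zero for negative times. Convolution with the kernel shows that
\[
\pa_te=\cA e+\varrho\qquad\text{almost everywhere.}
\]
As $\cA$ is skew-adjoint, $\|e(t)\|\le\int\|\varrho\|$. The same estimate for $e-e(\cdot-\epsilon)$ gives $\|e(s)-e(s-\epsilon)\|\le\epsilon\Var\varrho$, so that $\|\pa_te\|\le\Var\varrho$. Also $\|\varrho\|\le\Var\varrho$, because $\varrho$ vanishes for negative times. Hence $\|\cA e\|\le2\Var\varrho$ almost everywhere, and by continuity at $t$.

Finally, $\|(\cK y)(t)-y(t)\|_\cA\le C\tau^p\|y\|_{p,\cA}$, since $\cK$ reproduces polynomials of degree at most $p-1$.
\end{proof}

The defects of the space discretization will be controlled by the following bound.

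\begin{lemma}\label{lem:source}
Let $d\in C^1((-\infty,t];\cX)$ vanish for negative times. The discrete solution with source $d$ satisfies
\[
\|(\cK Y)(t)\|_\cA\le C(1+t)\max_{s\le t}\bigl(\|d(s)\|+\|\pa_td(s)\|\bigr).
\]
\end{lemma}

\begin{proof}
We normalize the maximum to one. Lemma~\ref{lem:stab} gives $\|Y^n\|\le Ct$, and hence $\|(\cK Y)(t)\|\le Ct$. Applied to $\nabla Y$, it bounds $\nabla y^n$, $\nabla Y^n$, $\nabla J_0^n$ and $\nabla J_1^n$ by $Ct\tau$. Taking differences in \eqref{abstract}, we obtain $\|\cA\nabla Y^n\|\le C(1+t)$. Testing \eqref{abstract} with $1$ gives
\[
\Bigl\|\int_0^1\cA Y^{N-1}\dd\theta\Bigr\|=\Bigl\|\frac{\nabla y^N}\tau-\int_0^1d^{N-1}\dd\theta\Bigr\|\le C(1+t).
\]
Since $\sum_iK(i+\vartheta)=1$, the value
\[
\cA(\cK Y)(t)=\sum_{i=0}^{p-1}\int_0^1K(i+\vartheta)\,\cA Y^{N-1-i}(1-\vartheta)\dd\vartheta
\]
differs from this mean value by at most $C\max_{n<N}\|\cA\nabla Y^n\|$.
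\end{proof}

\subsection{Consistency in space}

For a solution $u$ of \eqref{maxwell} we put
\[
|u|_l=\max_{i\le l}\,\max_{0\le s\le t}\|\pa_t^iu(s)\|_{\HH(\R^3)},\qquad
\cE_l=\max_{i\le l}\,\max_{0\le s\le t}\,\inf_{v\in V_h^c}\|\pa_t^iu(s)-v\|_{\HH(\Om)} .
\]
Let $\Pi_h$ be the $\HH(\Om)$-orthogonal projection onto $V_h^c$, and let $e_h=\Pi_hu-u$ in $\Om$. We define the comparison function
\[
y=(\Pi_hu,\widehat w),\qquad \widehat w=0\ \text{ in }\Om,\qquad \widehat w=u+\operatorname{Ext}e_h\ \text{ in }\Om^+ .
\]

\begin{lemma}\label{lem:space}
The function $y$ takes values in $\mathcal D(\cA)$, with $-\jp{\widehat w}=\gamma\Pi_hu$ and $\|y\|_{l,\cA}\le C|u|_l$. The defect $d=\pa_ty-\cA y-(f_h,0)$ satisfies $\|\pa_t^id\|\le C\cE_{i+1}$ on $[0,t]$, whenever $u\in C^{i+1}([0,t];\HH(\R^3))$.
\end{lemma}

\begin{proof}
We have $\gamma^-\widehat w=0$ and $\gamma^+\widehat w=\gamma\Pi_hu\in\Psi_h$. Thus $\av{\widehat w}=\half\gamma\Pi_hu$, and \eqref{domain} holds by the definition of $C_\Ga$.

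Let $P_h$ be the $(\cdot,\cdot)_\cM$-orthogonal projection onto $V_h$. By \eqref{conform},
\[
\cA y=(P_h\cM^{-1}\cC\,\Pi_hu,\ \cC\widehat w),
\]
which gives the bound for $\|y\|_{l,\cA}$. By \eqref{maxwell}, the first component of $d$ is $P_h(\pa_te_h-\cM^{-1}\cC e_h)$. The second is $(\pa_t-\cC)\operatorname{Ext}e_h$ in $\Om^+$ and zero in $\Om$. It remains to note that $\|\pa_t^ie_h\|_{\HH(\Om)}\le\cE_i$.
\end{proof}

\subsection{Error bound}

\begin{theorem}\label{thm:err}
Let $r_0$ be the stability polynomial of an explicit Runge--Kutta method of order $p\ge2$, and choose $S$ and $\rho$ as in Lemma~\ref{lem:weights}. Assume the strict CFL condition \eqref{cfl} and $\tau=S\dt\le1$. Let $u$ solve \eqref{maxwell}, where $u(0)$ and $f$ vanish in $\Om^+$. Then the scheme \eqref{scheme-a}--\eqref{scheme-b} has the following errors at $t=t_N$.
\begin{enumerate}
\item[(a)] If $u\in C^{m+1}([0,t];\HH(\R^3))$, where $m=\lfloor p/2\rfloor$, then
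\[
\|u_h^N-u(t)\|_{L^2(\Om)}\le C(1+t)\bigl(\cE_1+\tau^{m+1/2}|u|_{m+1}\bigr).
\]
\item[(b)] If $u\in C^{p+2}([0,t];\HH(\R^3))$ and $\pa_t^iu(0)=0$ for $i\le p+2$, then the post-processed values \eqref{post} satisfy
\[
\|\widetilde u_h^{\,N}-u(t)\|_{L^2(\Om)}+\|\widetilde\lambda_h^{\,N}-\gamma u(t)\|_\cH
\le C\bigl((1+t)\,\cE_2+\Theta(t)\,\tau^p\,|u|_{p+2}\bigr).
\]
\end{enumerate}
The constant $C$ is independent of the mesh, the finite element spaces, $\dt$, $t$ and $u$.
\end{theorem}

\begin{proof}
Take $y$ and $d$ from Lemma~\ref{lem:space}. Let $Y$ be the discrete solution with source $\pa_ty-\cA y$ and starting value $y(0)$. Let $Y_d$ be the discrete solution with source $d$ and starting value $y(0)-(u_h^0,0)$. By Lemma~\ref{lem:equiv}, the numerical solution is $(U,W)=Y-Y_d$.

(a) Since $u(0)$ vanishes in $\Om^+$, the starting value of $Y_d$ is bounded by $C\cE_0$. By Lemmas~\ref{lem:stab} and~\ref{lem:space}, the nodal values of $Y_d$ are bounded by $C(1+t)\cE_1$. Lemma~\ref{lem:cons} bounds the nodal error of $Y$, and $\|e_h(t)\|_{L^2(\Om)}\le\cE_0$.

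(b) Both starting values are zero, and $y$ and $d$ extend by zero to negative times with the required smoothness. Lemmas~\ref{lem:super}, \ref{lem:source} and~\ref{lem:space} give
\[
\|(\cK U,\cK W)(t)-y(t)\|_\cA\le C\bigl(\Theta(t)\,\tau^p|u|_{p+2}+(1+t)\,\cE_2\bigr).
\]
The first component of this difference is $\widetilde u_h^{\,N}-\Pi_hu(t)$. The jump of its second component is $-(\widetilde\lambda_h^{\,N}-\gamma\Pi_hu(t))$, to which we apply \eqref{trace}. The bound $\|e_h(t)\|_{\HH(\Om)}\le\cE_0$ completes the proof.
\end{proof}

The condition at $t=0$ in (b) is removed by a subtraction. For $u\in C^{p+2}([0,t];\HH(\R^3))$, the derivatives $u_i=\pa_t^iu(0)$ are obtained from the data by $u_{i+1}=\cM^{-1}(\cC u_i+\pa_t^if(0))$. They belong to $\HH(\R^3)$, and by induction they vanish in $\Om^+$. With a fixed smooth function $\phi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, we put
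\[
u_*(s)=\phi(s)\sum_{i=0}^{p+2}\frac{s^i}{i!}\,u_i .
\]
Then $\gamma u_*=0$, and $u-u_*$ solves \eqref{maxwell} with the source $f-\cM\pa_tu_*+\cC u_*$, which vanishes in $\Om^+$. We run the scheme with this source and zero initial value.

\begin{corollary}\label{cor}
Let $X_h^c$ be the N\'ed\'elec space of the first kind and degree $k\ge1$ on a shape-regular family of meshes of maximal diameter $h$, and let $r_0$, $S$, $\rho$ and $\dt$ be as in Theorem~\ref{thm:err}. Suppose that $u\in C^{p+2}([0,t];\HH(\R^3))$, and that the restrictions of $u$ and $\cC u$ to $\Om$ belong to $C^{p+2}([0,t];H^\sigma(\Om)^6)$ for some $\sigma\in(0,k]$. Then the scheme applied to $u-u_*$ gives
\[
\|\widetilde u_h^{\,N}+u_*(t)-u(t)\|_{L^2(\Om)}+\|\widetilde\lambda_h^{\,N}-\gamma u(t)\|_\cH\le C_u\,\Theta(t)\,(h^\sigma+\dt^p).
\]
Here $C_u$ is the sum of the norms in these spaces, times a constant independent of $h$, $\dt$, $t$ and $u$.
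\end{corollary}

\begin{proof}
The bounded commuting projections and the $L^2$ approximation estimates of Ern and Guermond \cite{EG1,EG2} give
\[
\inf_{v_h\in X_h^c}\|v-v_h\|_{H(\curl,\Om)}\le C'h^\sigma\bigl(\|v\|_{H^\sigma(\Om)}+\|\curl v\|_{H^\sigma(\Om)}\bigr),\qquad 0<\sigma\le k,
\]
where $C'$ depends on $\Om$, $k$, $\sigma$ and the shape regularity. The norms of $u_*$ are bounded by those of $u$. We now apply Theorem~\ref{thm:err}(b) to $u-u_*$.
\end{proof}

The rate $h^k$ is that of the best $L^2$ approximation in the broken N\'ed\'elec space of degree $k$. For the piecewise linear spaces of \cite{KL} and solutions that are $H^2$ in space, interpolation gives $\cE_2=O(h)$, and the error is $O(h+\dt^p)$. If $q=m$, the bounds grow only linearly in $t$ as long as $t\le1/\tau$.

\section{Conclusion}

We have shown that the coupling with exact transparent boundary conditions restricts neither the order nor the step size of an explicit Runge--Kutta method for Maxwell's equations. Lemma~\ref{lem:key} writes the explicit method as a Galerkin step whose flux is contractive precisely where the stability polynomial is bounded by one. The convolution quadrature is the same Galerkin step with the upwind flux, so that a single energy identity covers the interior and the exterior. The full order is recovered by a filter, because the residual has $\lceil p/2\rceil$ vanishing moments.

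Some questions remain. At a step size for which $|r_0(\iu\omega)|=1$ at a nonzero frequency in the CFL range, we have proved the energy bound but no error bound. We do not know whether the classical Runge--Kutta method admits a coupling of order four with $S=1$. The analysis assumes that all integrals and quadrature weights are computed exactly, and we have not carried out numerical experiments.

\end{document}
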